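\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimal periods of semilinear evolution equations by freezing the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a non-negative self-adjoint operator on a Hilbert space, let $0\le\alpha<1$, and suppose that
$$
\|f(u)-f(v)\|\le L\|A^\alpha(u-v)\|.
$$
We give an elementary proof of the theorem of Robinson \& Vidal-L\'opez (J.\ Diff.\ Eq.\ 254 (2013), 4279--4289) that periodic orbits of $\dot u=-Au+f(u)$ have period at least $K_\alpha L^{-1/(1-\alpha)}$. If $f$ is frozen at one point of the orbit, the solution of the resulting linear equation never turns back towards that point, and the theorem follows from the triangle inequality. The Lipschitz condition is needed only with $v$ equal to this point.
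\end{abstract}

\section{Introduction}

A theorem of Yorke (1969) says that a Lipschitz vector field cannot have arbitrarily fast periodic orbits: if $f:\R^n\to\R^n$ has Lipschitz constant $L$, then a non-constant $T$-periodic solution of $\dot x=f(x)$ has $T\ge2\pi/L$. Lasota \& Yorke (1971) obtained the same bound in Hilbert spaces, and $T\ge4/L$ in Banach spaces. Busenberg et al.\ (1986) raised the latter to $6/L$, and derived the Hilbert space bound from Wirtinger's inequality.

Following work of Kukavica (1994) on the Navier--Stokes equations, Robinson \& Vidal-L\'opez (2006, 2013) studied the equation
\begin{equation}\label{PDE}
\frac{\mathrm{d}u}{\mathrm{d}t}=-Au+f(u)
\end{equation}
in a Hilbert space $H$, where $A$ is self-adjoint with non-negative spectrum and
\begin{equation}\label{Lip}
\|f(u)-f(v)\|\le L\|A^\alpha(u-v)\|\qquad\mbox{for all}\qquad u,v\in D(A^\alpha).
\end{equation}
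The main theorem of their second paper is that, for $0\le\alpha<1$, the period of a non-constant periodic solution satisfies
\begin{equation}\label{bound}
T\ge K_\alpha L^{-1/(1-\alpha)},
\end{equation}
with $K_\alpha>0$ depending on $\alpha$ alone. Their proof splits $u(t)-u(t+\tau)$ into low and high frequencies. The low frequencies are handled by a Poincar\'e-type inequality in time, the high frequencies by inverting $I-\e^{-AT}$, and the two estimates are joined in $L^q(0,T)$. \'Cwiszewski \& Klinikowski (2020) carried out this splitting in $L^\infty(0,T)$, improving the constant and covering strongly damped hyperbolic equations.

Herzog \& Kunstmann (2024) extended (\ref{bound}) to bounded holomorphic semigroups on Banach spaces. In the self-adjoint case they gave a new proof, which yields the optimal constant and includes $\alpha=1$. That proof follows Busenberg et al.\ in working in $L^2(0,T;H)$. It combines Wirtinger's inequality for a time difference $w$ of the solution with an interpolation inequality and the orthogonality of $\dot w$ and $Aw$, for which both must be square integrable.\footnote{The results of Herzog \& Kunstmann are quoted from their abstract. The outline of their method is from memory and has not been checked against the text.}

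Here we prove (\ref{bound}), for every $0\le\alpha<1$ and every such $A$, without time differences, frequency splitting, Fourier series, or any inequality of Wirtinger or interpolation type. No regularity is needed beyond the continuity of a mild solution. We compare $u$ with the solution $v$ of
$$
\dot v=-Av+f(u(0)),\qquad v(0)=u(0).
$$
For short times $u$ stays close to $v$, while the distance of $v$ from its starting point never decreases. So $u$ cannot return quickly. The comparison itself is classical: $v$ is one step of the exponential Euler method (see Hochbruck \& Ostermann, 2010), and the bound on $u-v$ is the usual estimate of local existence theory (Henry, 1981). Our contribution is the observation that this estimate and the monotonicity of the distance are all that (\ref{bound}) requires. The constant that results is better than that of Robinson \& Vidal-L\'opez, but it is not the optimal one, and we do not treat $\alpha=1$.

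Section \ref{ODE} shows the idea for ordinary differential equations. Section \ref{SEE}, which can be read on its own, contains the proof of (\ref{bound}), and Section \ref{apps} gives two applications.

\section{Ordinary differential equations}\label{ODE}

When $A=0$ the frozen solution is the tangent line to the orbit, and the argument runs as follows.

\begin{theorem}
Let $X$ be a Banach space and let $f:X\to X$ have Lipschitz constant $L$. If $x$ is a non-constant solution of $\dot x=f(x)$ with $x(T)=x(0)=x_0$, $T>0$, then $T\ge1/(2L)$.
\end{theorem}

\begin{proof}
Put $y(t)=x_0+tf(x_0)$ and $d=\max_{0\le t\le T}\|x(t)-x_0\|>0$. For $0\le t\le T$,
$$
\|x(t)-y(t)\|\le\int_0^t\|f(x(s))-f(x_0)\|\dd s\le LTd.
$$
Since $y$ travels along a straight line,
$$
\|y(t)-x_0\|\le\|y(T)-x_0\|=\|y(T)-x(T)\|\le LTd.
$$
Adding the two estimates gives $d\le2LTd$.
\end{proof}

The constant is well below the known value $6$. The merit of this proof is that the only property of $y$ used in the second step is that $\|y(t)-x_0\|$ is non-decreasing, and this survives the addition of an unbounded linear term.

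\section{Semilinear evolution equations}\label{SEE}

Let $A$ be a self-adjoint operator on $H$ with spectrum in $[0,\infty)$, and let $0\le\alpha<1$, with $A^0=I$. We use the spectral theorem in the following form (Reed \& Simon, 1980, Section VIII.3). The map $b\mapsto b(A)$, defined for bounded Borel functions $b$ on $[0,\infty)$, is linear and multiplicative, and $\|b(A)\|\le\sup|b|$. The operator $b(A)$ preserves $D(A^\alpha)$ and commutes with $A^\alpha$ there. If $\lambda^\alpha b(\lambda)$ is also bounded, then $b(A)$ maps $H$ into $D(A^\alpha)$ and $A^\alpha b(A)$ is the operator associated with this function. In particular
\begin{equation}\label{smooth}
\|A^\alpha\e^{-At}\|\le\sup_{\lambda\ge0}\lambda^\alpha\e^{-\lambda t}=M_\alpha t^{-\alpha},\qquad t>0,
\end{equation}
where $M_\alpha=\alpha^\alpha\e^{-\alpha}$ and $M_0=1$.

Give $D(A^\alpha)$ the graph norm, and let $f:D(A^\alpha)\to H$ be continuous. By a solution of (\ref{PDE}) on $[0,T]$ we mean a function $u\in C([0,T];D(A^\alpha))$ such that
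\begin{equation}\label{VOC}
u(t)=\e^{-At}u(0)+\int_0^t\e^{-A(t-s)}f(u(s))\dd s.
\end{equation}
This includes the classical solutions of Henry (1981).

The first step is to show that under constant forcing a solution never turns back towards its initial value.

\begin{lemma}\label{mono}
Given $u_0\in D(A^\alpha)$ and $g\in H$, let
$$
v(t)=\e^{-At}u_0+\int_0^t\e^{-A(t-s)}g\dd s.
$$
Then for $T>0$ and $0\le t\le T$
$$
\|A^\alpha(v(t)-u_0)\|\le\|A^\alpha(v(T)-u_0)\|.
$$
\end{lemma}

\begin{proof}
Let $\phi_t(\lambda)=\int_0^t\e^{-\lambda s}\dd s$. Since $\lambda\phi_t(\lambda)=1-\e^{-\lambda t}$, we have
$$
v(t)-u_0=\phi_t(A)g-A\phi_t(A)u_0,
$$
and $v(t)\in D(A^\alpha)$ because $\phi_t(\lambda)\le\min(t,1/\lambda)$. The function $b=\phi_t/\phi_T$ takes its values in $[0,1]$, and $\phi_t=b\phi_T$ gives
$$
v(t)-u_0=b(A)\,(v(T)-u_0).
$$
Now apply $A^\alpha$ and use $\|b(A)\|\le1$.
\end{proof}

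The main theorem follows at once.

\begin{theorem}\label{main}
Let $u$ be a non-constant solution of (\ref{PDE}) on $[0,T]$ with $u(T)=u(0)=u_0$, and suppose that for some $L>0$
\begin{equation}\label{onepoint}
\|f(u(t))-f(u_0)\|\le L\|A^\alpha(u(t)-u_0)\|,\qquad0\le t\le T.
\end{equation}
Then
$$
T\ge K_\alpha L^{-1/(1-\alpha)},\qquad\mbox{where}\qquad K_\alpha=\left(\frac{1-\alpha}{2M_\alpha}\right)^{1/(1-\alpha)}.
$$
In particular, if $f$ satisfies (\ref{Lip}) then this bound holds for the period of every non-constant periodic solution of (\ref{PDE}).
\end{theorem}

\begin{proof}
Let $v$ be as in Lemma \ref{mono} with $g=f(u_0)$, and put
$$
d=\max_{0\le t\le T}\|A^\alpha(u(t)-u_0)\|,\qquad\theta=\frac{M_\alpha LT^{1-\alpha}}{1-\alpha}.
$$
By (\ref{VOC}), (\ref{smooth}), and (\ref{onepoint}), for $0\le t\le T$
$$
\|A^\alpha(u(t)-v(t))\|\le\int_0^t\|A^\alpha\e^{-A(t-s)}\|\,\|f(u(s))-f(u_0)\|\dd s\le\theta d.
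$$
By Lemma \ref{mono} and the fact that $u_0=u(T)$,
$$
\|A^\alpha(v(t)-u_0)\|\le\|A^\alpha(v(T)-u(T))\|\le\theta d.
$$
Adding the two estimates gives $d\le2\theta d$. So $2\theta\ge1$, which is the required bound, unless $d=0$.

If $d=0$ then (\ref{onepoint}) gives $f(u(t))=f(u_0)$ for all $t$, and so $u=v$. Lemma \ref{mono} with $\alpha=0$ then shows that $\|u(t)-u_0\|\le\|u(T)-u_0\|=0$, contrary to the assumption that $u$ is not constant.
\end{proof}

The last paragraph of the proof matters only when $A$ has a kernel. For comparison, the constant of Robinson \& Vidal-L\'opez (2013) is obtained from ours by replacing $2M_\alpha/(1-\alpha)$ with the larger quantity $c_\alpha+\gamma M_\alpha/(1-\alpha)$, where $c_\alpha>0$ and $\gamma=(1-\e^{-1/2})^{-1}>2$.

The method also applies when $-A$ generates a bounded holomorphic $C_0$-semigroup on a complex Banach space, the setting of Herzog \& Kunstmann (2024). There (\ref{smooth}) holds with a constant depending on the semigroup, and only the bound on $b(A)$ has to be replaced. With $\psi(\lambda)=\lambda/(\e^\lambda-1)$ we have
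$$
b(\lambda)=1-\e^{-\lambda t}+T^{-1}\phi_t(\lambda)\psi(T\lambda).
$$
In the holomorphic functional calculus (Haase, 2006, Chapter 2), $\psi(TA)$ is a Cauchy integral over the boundary of $\{|\arg\lambda|<\omega\}\cup\{|\lambda|<1\}$, for a suitable $\omega<\pi/2$. On this contour $\psi$ decays exponentially and $\|(\lambda-TA)^{-1}\|\le C/|\lambda|$, with $C$ independent of $T$. Since also $\|\phi_t(A)\|\le t\sup_s\|\e^{-As}\|$, it follows that $\|b(A)\|\le N$ for some $N$ independent of $t$ and $T$, $0\le t\le T$. Theorem \ref{main} then holds with $1+N$ in place of $2$.

\section{Two applications}\label{apps}

The first example uses the fact that (\ref{onepoint}) involves a single base point, and the second uses the freedom to take $\alpha>1/2$.

\subsection{Reaction-diffusion systems}

On a smooth bounded domain $\Omega\subset\R^n$ consider
$$
u_t-D\Delta u=F(u),\qquad u(x,t)\in\R^m,
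$$
with homogeneous Dirichlet or Neumann conditions, where $D$ is a diagonal matrix with positive entries. Suppose that $F$ is locally Lipschitz and grows at most linearly. Then $F$ need not be globally Lipschitz, but for each $r>0$ there is an $L_r>0$ such that
$$
|F(\xi)-F(\eta)|\le L_r|\xi-\eta|\qquad\mbox{for all}\qquad\xi\in\R^m,\ |\eta|\le r.
$$
(Use the local Lipschitz property for $|\xi|\le r+1$ and the growth bound otherwise.) Take $H=L^2(\Omega;\R^m)$, $A=-D\Delta$, and $\alpha=0$. If a periodic orbit contains even one state $u_0$ with $\|u_0\|_{L^\infty}\le r$, then (\ref{onepoint}) holds with $L=L_r$. Its period is therefore at least $1/(2L_r)$, however large the solution becomes at other times.

\subsection{The Navier--Stokes equations on the two-dimensional torus}

On the space $H$ of divergence-free fields in $L^2$ with zero mean on $(\R/2\pi\mathbb{Z})^2$, the equations with unit viscosity read
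$$
u_t+Au=h-B(u,u).
$$
Here $A$ is the Stokes operator, $B(u,w)$ is the projection of $(u\cdot\nabla)w$ onto $H$, and $h\in H$. We assume that $G:=\|h\|\ge1$. The standard identity $(B(u,u),Au)=0$ gives
$$
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\nabla u\|^2+\|Au\|^2=(h,Au).
$$
At a point of a periodic orbit where $\|\nabla u\|$ is largest we therefore have $\|\nabla u\|\le\|Au\|\le G$, so that $\|\nabla u\|\le G$ on the whole orbit.

Let $0<\epsilon\le1/2$ and $\alpha=(1+\epsilon)/2$. For periodic functions with zero mean we have the Sobolev inequalities
\begin{gather*}
\|w\|_{L^\infty}\le c\epsilon^{-1/2}\|A^\alpha w\|,\qquad\|w\|_{L^{2/\epsilon}}\le c\epsilon^{-1/2}\|\nabla w\|,\\
\|\nabla w\|_{L^{2/(1-\epsilon)}}\le c\|A^\alpha w\|,
\end{gather*}
where $c$ denotes an absolute constant that may change from line to line. For $u$ and $u_0$ on the orbit and $w=u-u_0$, these yield
\begin{align*}
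\|B(u,u)-B(u_0,u_0)\|&\le\|w\|_{L^\infty}\|\nabla u\|+\|u_0\|_{L^{2/\epsilon}}\|\nabla w\|_{L^{2/(1-\epsilon)}}\\
&\le c\epsilon^{-1/2}G\|A^\alpha w\|.
\end{align*}
Since $K_\alpha$ is bounded away from zero for $1/2\le\alpha\le3/4$, Theorem \ref{main} gives $T\ge c(\epsilon/G^2)^{1/(1-\epsilon)}$. With $\epsilon=1/(2+\log G)$ the factor $(G^2/\epsilon)^{\epsilon/(1-\epsilon)}$ is bounded by an absolute constant, and so
$$
T\ge cG^{-2}(1+\log G)^{-1}.
$$
This is the bound of Kukavica (1994), recovered by Robinson \& Vidal-L\'opez (2006, 2013). The optimisation in $\epsilon$ follows their second paper. Letting $\alpha$ vary with $\epsilon$ means that only the $H^1$ bound on the orbit is needed.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item S.N. Busenberg, D.C. Fisher, \& M. Martelli (1986) Better bounds for periodic solutions of differential equations in Banach spaces. \emph{Proc. Amer. Math. Soc.} 98, 376--378.

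\item A. \'Cwiszewski \& W. Klinikowski (2020) Period estimates for autonomous evolution equations with Lipschitz nonlinearities. arXiv:2010.05829.

\item M. Haase (2006) \emph{The Functional Calculus for Sectorial Operators}. Birkh\"auser.

\item D. Henry (1981) \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Mathematics 840, Springer.

\item G. Herzog \& P.C. Kunstmann (2024) Minimal periods for semilinear parabolic equations. \emph{Arch. Math.} 122, 559--573.

\item M. Hochbruck \& A. Ostermann (2010) Exponential integrators. \emph{Acta Numerica} 19, 209--286.

\item I. Kukavica (1994) An absence of a certain class of periodic solutions in the Navier--Stokes equations. \emph{J. Dynam. Differential Equations} 6, 175--183.

\item A. Lasota \& J.A. Yorke (1971) Bounds for periodic solutions of differential equations in Banach spaces. \emph{J. Differential Equations} 10, 83--91.

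\item M. Reed \& B. Simon (1980) \emph{Methods of Modern Mathematical Physics I: Functional Analysis}. Academic Press.

\item J.C. Robinson \& A. Vidal-L\'opez (2006) Minimal periods of semilinear evolution equations with Lipschitz nonlinearity. \emph{J. Differential Equations} 220, 396--406.

\item J.C. Robinson \& A. Vidal-L\'opez (2013) Minimal periods of semilinear evolution equations with Lipschitz nonlinearity revisited. \emph{J. Differential Equations} 254, 4279--4289. arXiv:1212.5145.

\item J.A. Yorke (1969) Periods of periodic solutions and the Lipschitz constant. \emph{Proc. Amer. Math. Soc.} 22, 509--512.

\end{list}

\end{document}
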